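# A SHARP THRESHOLD FOR THE ABSOLUTE CONTINUITY OF POSTERIOR LAWS OF RANDOM MEANS

Claude

*Autonomous unpublished manuscript*

We study means of random distribution functions obtained by normalizing an integral with respect to an arbitrary increasing additive process. Suppose the number of jumps larger than $\varepsilon$ grows at a rate between $\varepsilon^{-\beta}$ and $\varepsilon^{-\gamma}$. We prove that the prior and posterior laws of a nondegenerate mean have Hausdorff dimension at least $\min\{1,\beta\gamma/(\gamma-\beta)\}$. If $\beta>\gamma/(1+\gamma)$, and in particular if $\beta>1/2$, they have a density, which we give explicitly. Both results are optimal for every pair $(\beta,\gamma)$, the critical curve included. In particular, the published statement that these posterior laws always have a density is false.

**1. Introduction.** This paper asks when the posterior law of a mean $\int g\,dF$ has a density, where $F$ is a normalized random distribution function (d.f.) driven by an increasing additive process (IAP). Nieto-Barajas, Prünster and Walker (2004), henceforth NPW, introduced these priors as an extension of those of Regazzini, Lijoi and Prünster (2003). Their main theorem concerns the mixture of a Dirichlet process of Lo (1984). It shows that the posterior law of a mean is absolutely continuous and identifies its density. For the wider theory, which goes back to Cifarelli and Regazzini (1990), see Lijoi and Prünster (2009) and the introduction of Dolera and Favaro (2026).

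The closest later work is James, Lijoi and Prünster (2010), henceforth JLP. They obtain formulas for general driving processes, and their Theorems 3.1 and 3.2 assert absolute continuity with no restriction on the Lévy intensity. We show that this assertion fails, even for a homogeneous intensity and a bounded mean whose law has no atoms. Its conclusion does hold for nondegenerate means under the extended gamma and generalized gamma priors treated there.

We then find exactly how much small-jump activity guarantees a density. A mean is a ratio of two infinitely divisible variables, and the usual approach is to show that the pair has a joint density; see Sato (1999), Section 27, and Kevei and Mason (2013). This approach cannot reach the threshold. In part of the range, all nondegenerate means have densities although the denominator can be singular.

We first fix the setting. Let $L$ be a pure jump IAP on $\mathbb R$ whose jump locations and sizes form a Poisson process with infinite intensity
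$$\nu(dx\,dv)=\alpha(dx)\rho_x(dv).$$
Here $\alpha$ is finite and $\int(v\wedge1)\rho_x(dv)<\infty$. Let $t\mapsto k(t,x)$ be nondecreasing and absolutely continuous, with derivative $k'(t,x)$, limit $0$ at $-\infty$ and limit $\bar k(x)\in(0,\infty)$ at $+\infty$. Assume that $\bar Z=\int\bar k\,dL$ is finite almost surely (a.s.), and put
$$F(t)=\frac1{\bar Z}\int k(t,x)\,dL(x),\qquad f(t)=\frac1{\bar Z}\int k'(t,x)\,dL(x).$$
We measure activity by lower and upper indices of the type introduced by Blumenthal and Getoor (1961):
$$\beta(x)=\liminf_{\varepsilon\downarrow0}\frac{\log^+\rho_x((\varepsilon,\infty))}{\log(1/\varepsilon)},\qquad \gamma(x)=\limsup_{\varepsilon\downarrow0}\frac{\log^+\rho_x((\varepsilon,\infty))}{\log(1/\varepsilon)}.$$
They always satisfy $0\le\beta(x)\le\gamma(x)\le1$.

Multiplying the jumps at $x$ by $\bar k(x)$ and dividing $k$ by $\bar k$ changes neither $F$ nor the indices. We therefore assume, without loss of generality, that $\bar k\equiv1$. For $g$ with $\int|g|\,dF<\infty$ a.s., set
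$$h(x)=\int g(t)k'(t,x)\,dt,\qquad S=\int h\,dL,\qquad M=\int g\,dF=S/\bar Z.$$
Given observations $t^n=(t_1,\dots,t_n)$, put $W=\prod_if(t_i)$ and $\mu_n=E[W]$. We assume $0<\mu_n<\infty$, as holds for almost every sample. The posterior law of $M$ is
$$B\mapsto E[W\,\mathbb I_B(M)]/\mu_n. \tag{1}$$

Section 2 gives the density formula and the main theorem. Section 3 shows that the theorem is optimal. The proofs are in the Appendix.

**2. Posterior laws of means.**

2.1. *A formula valid for every intensity.* Write $\ell_i(x)=k'(t_i,x)$. Adding a function $\ell_i\equiv1$ multiplies $W=\prod_i(\int\ell_i\,dL/\bar Z)$ by one. Hence we may take $n\ge2$ and still cover a single observation and the prior. For $w=z+i\xi h$, with $\operatorname{Re}z>0$ and $\xi\in\mathbb R$, define
$$\Phi(w)=\exp\Big\{-\int(1-e^{-vw(x)})\,d\nu\Big\}\sum_{\mathcal P}\prod_{C\in\mathcal P}\int v^{|C|}e^{-vw(x)}\prod_{i\in C}\ell_i(x)\,d\nu. \tag{2}$$
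The sum is over partitions of $\{1,\dots,n\}$. A product is read as zero if one of its integrands vanishes $\nu$-a.e. Put
$$p_\varepsilon(\sigma)=\frac1{\pi(n-2)!\,\mu_n}\int_0^\infty u^{n-2}\Big[\int_0^\infty\operatorname{Re}\Phi\big(u+\varepsilon\xi+i\xi(h-\sigma)\big)\,d\xi\Big]du. \tag{3}$$

PROPOSITION 1. *One has $\mu_n=\int_0^\infty u^{n-1}\Phi(u)\,du/(n-1)!$. For $\varepsilon>0$ the integral (3) converges absolutely. As $\varepsilon\downarrow0$, $p_\varepsilon$ converges Lebesgue-a.e. to the density of the absolutely continuous part of the posterior law of $M$.*

The latent variable $u$ and the sum over partitions are those of James, Lijoi and Prünster (2009) and JLP, and the proposition is a short consequence of that calculus. The substantial question is whether the singular part vanishes.

2.2. *Absolute continuity and dimension.* For $0\le\beta\le\gamma\le1$, put
$$D=\frac{\beta\gamma}{\gamma-\beta},$$
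with $D=0$ if $\beta=0$ and $D=\infty$ if $\beta=\gamma>0$. Thus $D>1$ if and only if $\beta>\gamma/(1+\gamma)$.

THEOREM 1. *Let $J$ be a Borel set on which $h$ is not $\alpha$-a.e. constant.*

(i) *Suppose $\beta\le\beta(x)\le\gamma(x)\le\gamma$ on $J$. Then the prior and posterior laws of $M$ vanish on every Borel set of Hausdorff dimension less than $\min\{1,D\}$.*

(ii) *If in addition $\beta>\gamma/(1+\gamma)$, these laws are absolutely continuous. For a.e. $\sigma$ the inner integral in (3) converges absolutely at $\varepsilon=0$, and $p_0$ is a posterior density.*

(iii) *Whatever the indices, if the absolutely continuous part of $\rho_x$ has infinite mass for every $x\in J$, these laws are absolutely continuous, and $\lim_{\varepsilon\downarrow0}p_\varepsilon$ is a posterior density.*

In (i) and (ii), the measures $\rho_x$ may be purely atomic and may depend on $x$ in any measurable way. No moment condition is needed beyond the existence of $M$. Part (iii) is elementary and is close to the criteria of Tucker (1962) and Sato (1999). It covers the gamma process, whose indices are zero.

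If $\beta(x)>1/2$ on $J$, then $h$ is not a.e. constant on $J\cap\{\beta(x)\ge\beta\}$ for some $\beta>1/2$. Taking $\gamma=1$ gives a criterion that uses only a lower bound on the number of jumps.

COROLLARY 1. *If $\beta(x)>1/2$ on a set where $h$ is not $\alpha$-a.e. constant, the posterior law of $M$ has density $p_0$.*

The proof of (i) and (ii) bounds concentration probabilities through level sets of a characteristic function, following Esseen (1966) and Halász (1977). A known lower bound $s$ for the dimension limits how often $M$ can fall near certain arithmetic resonances. This improves the bound to $\min\{1,D,(D+s)/2\}$, and we iterate.

Such bootstrapping is familiar from work on radial projections [Orponen, Shmerkin and Wang (2024)], and the exponent $(D+s)/2$ also appears in the projection theorem of Ren and Wang (2023). We use neither result. For absolutely continuous projections of other structured singular measures, see Yu (2023) and Algom, Rodriguez Hertz and Wang (2026).

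2.3. *Mixtures of a Dirichlet process.* Let $\rho_x(dv)=v^{-1}e^{-v}dv$ and $a=\alpha(\mathbb R)$, and let $h$ not be $\alpha$-a.e. constant. Write $\alpha^*=\alpha+\sum_i\delta_{x_i}$ and $\alpha^n(dx^n)=\prod_i(\alpha+\sum_{j<i}\delta_{x_j})(dx_i)$. Then (2) becomes
$$\Phi(w)=\int\exp\Big\{-\int\log(1+w)\,d\alpha^*\Big\}\prod_i\ell_i(x_i)\,\alpha^n(dx^n).$$
Replace $\xi$ by $(1+u)\xi$ in (3) and integrate out $u$. This shows that $p_\varepsilon$ is the mixture, with weights proportional to $\prod_i\ell_i(x_i)\,\alpha^n(dx^n)$, of
$$\frac{a+n-1}{\pi}\int_0^\infty\operatorname{Re}\exp\Big\{-\int\log[1+\varepsilon\xi+i\xi(h-\sigma)]\,d\alpha^*\Big\}d\xi.$$
At $\varepsilon=0$ these are the densities of Dirichlet means with parameter $\alpha^*$. We recover Theorem 1 of NPW, with the constant $a+n-1$ given in Corollary 4.1 of JLP.

**3. Singular posterior laws.** Optimality can be seen in a standard model for unimodal densities. Let $\alpha$ be Lebesgue measure on $[-1,1]$, and let $k(\cdot,x)$ be the uniform d.f. on the interval with endpoints $0$ and $x$. Then $F(0)$, the mass to the left of the mode, is a mean with $h=\mathbb I_{(-\infty,0)}$.

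THEOREM 2. *Let $0\le\beta\le\gamma\le1$ and $D\le2$. There is an infinite Lévy measure $\rho$, with lower index $\beta$ and upper index $\gamma$, such that the following hold in this model with $\rho_x\equiv\rho$.*

(i) *The law of $\bar Z$ is singular.*

(ii) *If $D\le1$, the prior and all posterior laws of $F(0)$ have no atoms and are carried by a single Lebesgue-null set of Hausdorff dimension $D$.*

Thus the bound in Theorem 1(i) is attained, and the indices $(\beta,\gamma)$ guarantee a posterior density for every nondegenerate mean *if and only if* $\beta>\gamma/(1+\gamma)$.

For example, take $\gamma=1$. At $\beta=1/3$ the posterior law of $F(0)$ has dimension $1/2$, whatever the sample size. At $\beta=1/2$ it has dimension one but is still singular, so the strict inequality in Corollary 1 is needed. For $1/2<\beta\le2/3$, all nondegenerate means have densities while $\bar Z$ is singular.

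Part (ii) contradicts the absolute continuity asserted in Theorem 3.2 of JLP. It also contradicts that in their Theorem 3.1, where one samples from $dL/\bar Z$ directly. Indeed, the prior law is the average of the posterior laws, so almost all of these are carried by the same null set.

REMARK. The classification is complete in terms of the two indices. It is not a necessary and sufficient condition on an individual intensity. For instance, we do not decide whether the bound $\rho((\varepsilon,\infty))\ge c\,\varepsilon^{-1/2}$ for small $\varepsilon$ forces a density.

## APPENDIX

We use the Mecke formula. If $\Pi$ is a Poisson process with intensity $\nu$, the expected sum of $\varphi(z_1,\dots,z_r,\Pi)\ge0$ over $r$-tuples of distinct points of $\Pi$ equals $\int E\varphi(z_1,\dots,z_r,\Pi+\sum_i\delta_{z_i})\,d\nu^{\otimes r}$ [Last and Penrose (2018), Chapter 4].

PROOF OF PROPOSITION 1. Expand $W\bar Z^n=\prod_i\int\ell_i\,dL$ as a sum over jumps, and group the terms according to which jumps coincide. The Mecke formula gives
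$$\Phi\big(u+\varepsilon\xi+i\xi(h-\sigma)\big)=E\big[W\bar Z^ne^{-\bar Z\{u+\varepsilon\xi+i\xi(M-\sigma)\}}\big]. \tag{4}$$
All terms converge absolutely, because $\bar Z^ne^{-u\bar Z}$ is bounded for $u>0$. Setting $\xi=0$ and integrating against $u^{n-1}du$ gives the formula for $\mu_n$.

Define the finite measures $P_u(B)=E[W\bar Z^{n-1}e^{-u\bar Z}\mathbb I_B(M)]$. By (1), the posterior law is
$$\frac1{(n-2)!\,\mu_n}\int_0^\infty u^{n-2}P_u\,du. \tag{5}$$
By (4), the double integral of $u^{n-2}|\Phi|$ in (3) is at most $(n-2)!\,\mu_n/\varepsilon$, and the inner integral in (3) equals
$$\int\frac{\varepsilon}{\varepsilon^2+(y-\sigma)^2}\,P_u(dy).$$
Hence $p_\varepsilon$ is the Poisson integral of the posterior law. Fatou's theorem on boundary values of Poisson integrals completes the proof. $\square$

The main estimate concerns
$$\Psi_\sigma(\xi)=\int\big[1-\cos\{2\pi\xi v(h(x)-\sigma)\}\big]\,d\nu,$$
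which satisfies $|Ee^{2\pi i\xi(S-\sigma\bar Z)}|=e^{-\Psi_\sigma(\xi)}$.

LEMMA 1. *Assume the hypothesis of Theorem 1(i), with $\beta>0$. Let $0\le s\le1$, and let $m$ be a finite measure on $\mathbb R$, without atoms, such that*
$$\sup_{r>0}r^{-s}m([\sigma-r,\sigma+r])<\infty\qquad\text{for }m\text{-a.e. }\sigma. \tag{6}$$
*Then, for $m$-a.e. $\sigma$:*

(a) *$\int_{-X}^Xe^{-\Psi_\sigma(\xi)}d\xi=O(X^{1-\tau})$ as $X\to\infty$, for every $\tau<\min\{1,D,(D+s)/2\}$;*

(b) *if $D+s>2$, then $e^{-\Psi_\sigma}$ is integrable on $\mathbb R$.*

PROOF. Write $\|y\|$ for the distance from $y$ to $\mathbb Z$, and $|I|$ for the Lebesgue measure of a set $I$.

*Step 1: sampling two jumps.* Choose $b>1/\beta$ and $0<c<1/\gamma$, and put $d=1/(b-c)$. Then $d<D$, and $d$ can be taken arbitrarily close to $D$. Choose $\eta\in(0,1)$ with $(2+2\eta)/\beta<2b-2\eta$. For large integers $j$, put
$$N=2^j,\qquad R=R_j=N^{2b-1}.$$

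For $x\in J$, the function $V_x(u)=\inf\{v>0:\rho_x((v,\infty))\le u\}$ maps Lebesgue measure on $(0,\infty)$ to $\rho_x$. The assumption on the indices gives $u^{-1/\beta-o(1)}\le V_x(u)\le u^{-1/\gamma+o(1)}$ as $u\to\infty$. So, for large $j$,
$$N^{-2b+2\eta}\le V_x(u)\le N^{-2c}\qquad\text{when }N^{2+2\eta}\le u\le2N^{2+2\eta}. \tag{7}$$
Choose $J_1,J_2\subset J$ of positive $\alpha$-measure, on which $h$ is bounded, with $\sup_{J_1}h<\inf_{J_2}h$. Shrinking them, we may assume that (7) holds on both sets for all $j\ge j_0$.

For $i=1,2$, draw independently $x_i$ from the normalized restriction of $\alpha$ to $J_i$, and $u_i$ uniformly from $[N^{2+2\eta},2N^{2+2\eta}]$. Call the outcome $\omega$ and its law $Q_j$. Set
$$h_i=h(x_i),\qquad v_i=V_{x_i}(u_i),\qquad w_i=v_i|h_i-\sigma|,$$
$$\mathcal B=\{\xi:\|\xi w_1\|\le1/N,\ \|\xi w_2\|\le1/N\}.$$
Since $1-\cos2\pi y\ge8\|y\|^2$, the $Q_j$-expectation of $\|\xi w_i\|^2$ is at most $\Psi_\sigma(\xi)/(8\alpha(J_i)N^{2+2\eta})$. By Markov's inequality, for large $j$,
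$$\Psi_\sigma(\xi)\le N^\eta\quad\Longrightarrow\quad Q_j\{\xi\in\mathcal B\}\ge3/4. \tag{8}$$

For an integer $A\ge1$, let $\Sigma_A$ be the set of $\sigma$ such that the supremum in (6) is at most $A$, $|h-\sigma|\le A$ on $J_1\cup J_2$, and
$$Q_j\{\min_i|h_i-\sigma|<1/A\}\le1/8.$$
The last probability does not depend on $j$. The laws of $h_1,h_2$ have countably many atoms and $m$ has none, so $\bigcup_A\Sigma_A$ has full $m$-measure. Fix $A$ and consider $\sigma\in\Sigma_A$. Note that $m(\Sigma_A\cap I)\le A|I|^s$ for every interval $I$. Below, constants $C$ do not depend on $j$, $\omega$ or $\sigma$.

*Step 2: resonances are rare.* Let $v\le v'$ be $v_1,v_2$ in increasing order, and let $w\le w'$ be $w_1,w_2$ in increasing order. Put
$$Y=NRv',\qquad G=\max\{1,\,jY^{1-s/2}/N\}.$$
These do not depend on $\sigma$, and (7) gives $1\le Y\le N^{2/d}$.

Call $(\sigma,\omega)$ *regular* if $\min_i|h_i-\sigma|\ge1/A$. In that case $w/v$ and $w'/v'$ lie in $[1/A,A]$. Call a regular pair *resonant* if there are positive integers $p,q$ with
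$$q\le\frac{2Rw}{G},\qquad\Big|\frac{pw}{qw'}-1\Big|\le\frac4{NGq}. \tag{9}$$

Fix $\omega$. For $N\ge8$, condition (9) implies
$$q\le\frac{2ARv}G,\qquad p\le2A^2q\frac{v'}v,\qquad\Big|\log\frac{w'}w-\log\frac pq\Big|\le\frac8{NGq}.$$
The set $\{\sigma:0<|h_i-\sigma|\le A,\ i=1,2\}$ consists of at most three intervals. On each of them, $\sigma\mapsto\log(w_2/w_1)$ is monotone, with derivative of modulus
$$\frac{h_2-h_1}{|h_1-\sigma|\,|h_2-\sigma|}\ge\frac1C.$$
Since $\log(w'/w)=\pm\log(w_2/w_1)$, each $(p,q)$ confines $\sigma$ to at most six intervals of length $C/(NGq)$. Therefore
$$\begin{aligned}
m\{\sigma\in\Sigma_A:(\sigma,\omega)\text{ is resonant}\}
&\le C\sum_{1\le q\le2ARv/G}q\,\frac{v'}v\,(NGq)^{-s}\\
&\le C\,\frac{v'}v\,\frac{(Rv)^{2-s}}{N^sG^2}
\le C\,\frac{Y^{2-s}}{N^2G^2}\le\frac C{j^2}.
\end{aligned}$$
The third inequality uses $s\le1$.

By Fubini's theorem, $\sum_jQ_j\{(\sigma,\omega)\text{ is resonant}\}<\infty$ for $m$-a.e. $\sigma\in\Sigma_A$. Fix such a $\sigma$, and call $\omega$ *good* if $(\sigma,\omega)$ is regular and not resonant. For all large $j$, good outcomes have probability at least $3/4$. With (8), this gives
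$$\Psi_\sigma(\xi)\le N^\eta\quad\Longrightarrow\quad Q_j\{\omega\text{ is good and }\xi\in\mathcal B\}\ge1/2. \tag{10}$$

*Step 3: proof of* (b). Choose $d$ with $d+s>2$. Then $Y^{1-s/2}/N\le N^{(2-s)/d-1}$, so $G=1$ for large $j$.

Suppose that $R_{j-1}<\xi\le R_j$ and $\Psi_\sigma(\xi)\le N^\eta$. By (10), $\xi\in\mathcal B$ for some good $\omega$. Let $q,p$ be the integers nearest to $\xi w,\xi w'$. By (7), $\xi w\ge N^{-1+2\eta}/C>1/N$ for large $j$, so $p,q\ge1$. Moreover,
$$q\le\xi w+1/N\le2Rw,\qquad|pw-qw'|\le2w'/N.$$
Thus (9) holds, a contradiction. Hence $\Psi_\sigma(\xi)\ge|\xi|^{\eta/(2b-1)}$ for all large $|\xi|$, which proves (b).

*Step 4: a covering estimate.* Now put $\tau=\min\{1,d,(d+s)/2\}$. Let $j$ be large, $\omega$ good and $I$ an interval of length $R$. We claim that, for some $r\le RN^{-\eta}$,
$$\mathcal B\cap I\text{ is covered by at most }Cj(R/r)^{1-\tau}\text{ intervals of length }r. \tag{11}$$
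By (7), $2/(Nw)\le2ARN^{-2\eta}\le RN^{-\eta}$. If $Rw\le1$, two intervals of length $r=2/(Nw)$ cover $\mathcal B\cap I$, and (11) follows.

Suppose $Rw>1$, and take $r=2/(Nw')$. Then $R/r$ is comparable to $Y$. To each $\xi\in\mathcal B\cap I$ attach the point $(q,p)\in\mathbb Z^2$ nearest to $(\xi w,\xi w')$. Let $H$ be the number of points so obtained. Each point comes from values of $\xi$ in an interval of length $r$. The coordinate $q$ ranges over an interval of length at most $2Rw$, and
$$|p-qw'/w|\le2w'/(Nw).$$
So the points lie in a parallelogram of area at most $8Rw'/N$. We show that
$$H\le2+16Rw'/N+G. \tag{12}$$

If the points are not collinear, triangulating them gives at least $H-2$ lattice triangles with disjoint interiors. Each has area at least $1/2$, and (12) follows.

If they are collinear and (12) fails, the two extreme points differ by at least $H-1$ times a nonzero integer vector $(q,p)$, which we take with $q\ge0$. Hence
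$$q\le\frac{2Rw}{H-1},\qquad\Big|p-q\frac{w'}w\Big|\le\frac{4w'}{Nw(H-1)}.$$
If $q=0$, then $|p|\ge1$ and $H-1\le4w'/(Nw)<4Rw'/N$, contrary to the failure of (12). So $q\ge1$. Since $H-1\ge G$, both inequalities in (9) hold, and the second forces $p\ge1$. This contradicts the assumption that $\omega$ is good, and (12) is proved.

Finally, $N\ge Y^{d/2}$, so (12) gives
$$H\le C\big(1+Y/N^2+jY^{1-s/2}/N\big)\le C\big(1+Y^{1-d}+jY^{1-(d+s)/2}\big)\le CjY^{1-\tau}.$$
This proves (11).

*Step 5: proof of* (a). For $\lambda,y>0$, define
$$\theta_\lambda(y)=y^{\tau-1}\sup_I\big|\{\xi\in I:\Psi_\sigma(\xi)\le\lambda\}\big|,$$
where the supremum is over intervals of length $y$.

Let $\lambda\le N^\eta$, $|I|=R$ and $\Gamma=\{\xi\in I:\Psi_\sigma(\xi)\le\lambda\}$. By (10) and Fubini's theorem, $|\Gamma|\le2\sup|\Gamma\cap\mathcal B|$, the supremum being over good $\omega$. Then (11) yields
$$\theta_\lambda(R)\le Cj\sup_{r\le RN^{-\eta}}\theta_\lambda(r).$$
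Put $\kappa=\eta/(4b-2)$, so that $N^\eta=R^{2\kappa}$. Rounding $y$ up to the next $R_j$, we obtain, for all large $y$ and all $\lambda\le y^\kappa$,
$$\theta_\lambda(y)\le C\log y\,\sup_{r\le y^{1-\kappa}}\theta_\lambda(r). \tag{13}$$

Fix $\delta\in(0,1)$, let $X$ be large and take $\lambda=X^{\delta\kappa}$. Inequality (13) applies throughout $[X^\delta,X]$. For $y\le X^\delta$ we have trivially $\theta_\lambda(y)\le y^\tau\le X^\delta$. The number of applications of (13) needed to pass from $X$ to $X^\delta$ depends only on $\delta$ and $\kappa$. Hence $\theta_\lambda(X)\le X^{2\delta}$ for large $X$, and
$$\int_{-X}^Xe^{-\Psi_\sigma(\xi)}d\xi\le2X^{1-\tau+2\delta}+2Xe^{-\lambda}.$$
Letting $\delta\downarrow0$, and $d\uparrow D$ along a sequence, proves (a). $\square$

PROOF OF THEOREM 1. By (1), every null set of the prior law of $M$ is a null set of the posterior law. So the statements about null sets need only be proved under the prior.

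(i) We may assume $\beta>0$. For every $\sigma$, the infinitely divisible variable $S-\sigma\bar Z$ has infinite Lévy measure, because $h\ne\sigma$ on a subset of $J$ of positive measure. An infinitely divisible law with infinite Lévy measure has no atoms [Sato (1999), Theorem 27.4]. Hence $P\{M=\sigma\}=0$.

Fix $K>0$ and put $m(B)=P\{M\in B,\ \bar Z\le K\}$. The inequality of Esseen (1966) states that, for any random variable $U$,
$$P\{|U|\le r\}\le Cr\int_{|\xi|\le1/r}|Ee^{2\pi i\xi U}|\,d\xi.$$
Consequently
$$m([\sigma-r,\sigma+r])\le P\{|S-\sigma\bar Z|\le Kr\}\le CKr\int_{|\xi|\le1/(Kr)}e^{-\Psi_\sigma(\xi)}d\xi. \tag{14}$$
Condition (6) holds with $s=0$. If it holds with $s$, then Lemma 1(a) and (14) show that it holds with every nonnegative exponent below $\min\{1,D,(D+s)/2\}$. By iteration, it holds with every $s<\min\{1,D\}$.

Under (6), $m$ is carried by countably many sets on each of which it gives every interval $I$ mass at most a constant times $|I|^s$. So $m$ vanishes on sets of zero $s$-dimensional Hausdorff measure $\mathcal H^s$. Letting $K\to\infty$ proves (i).

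(ii) Since $D>1$, we can choose $s<1$ such that (6) holds and $D+s>2$. Lemma 1(b) and (14) then give (6) with exponent $1$. Thus $m$ is absolutely continuous for every $K$, and so is the law of $M$.

To obtain the formula, apply Lemma 1(b) with $s=1$ to Lebesgue measure on bounded intervals. It shows that $e^{-\Psi_\sigma}$ is integrable for Lebesgue-a.e. $\sigma$. For $0\le z\le1$ one has $1-z\cos y\ge(1-\cos y)/2$. So (2) gives, for all $\varepsilon,\xi\ge0$,
$$\big|\Phi\big(u+\varepsilon\xi+i\xi(h-\sigma)\big)\big|\le C_u\exp\{-\Psi_\sigma(\xi/2\pi)/2\},$$
where $C_u<\infty$ is the sum over partitions in (2) at $w=u$. The right side is integrable in $\xi$ for a.e. $\sigma$, by the power lower bound on $\Psi_\sigma$ obtained in Step 3.

By dominated convergence, we may let $\varepsilon\downarrow0$ in the inner integral of (3). The measure $P_u$ is absolutely continuous, so by Fatou's theorem the limit is $\pi$ times a density of $P_u$. Now (5) and Tonelli's theorem show that $p_0$ is a posterior density.

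(iii) Let $\nu^a$ be the absolutely continuous part of $\nu$ with respect to $\alpha(dx)\,dv$. Realize the jumps of $L$ as the superposition of a Poisson process $\Pi^a$ with intensity $\nu^a$ and an independent remainder. For a Lebesgue-null Borel set $B$, the Mecke formula gives
$$E\sum_{(x,v)\in\Pi^a}\mathbb I\{M\in B,\ M\ne h(x)\}=E\int\mathbb I\Big\{\frac{S+vh(x)}{\bar Z+v}\in B,\ S\ne h(x)\bar Z\Big\}\,d\nu^a.$$
When $S\neq h(x)\bar Z$, the fraction is a diffeomorphism in $v$. Hence the right side is zero.

So, a.s. on $\{M\in B\}$, we have $h(x)=M$ at every point of $\Pi^a$. But $J$ contains two sets of positive $\alpha$-measure on which $h$ has disjoint ranges, and $\Pi^a$ a.s. has infinitely many points over each. Thus $P\{M\in B\}=0$. Proposition 1 identifies the density. $\square$

PROOF OF THEOREM 2. Suppose first that $\beta>0$. Since $D\le2$, we have $\beta<\gamma$. Put
$$\Lambda=\frac{\gamma(2-\beta)}{\beta(2-\gamma)}>\frac\gamma\beta,\qquad l_i=\lceil\Lambda^i\rceil.$$
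Define $\rho=\sum_{i\ge1}\rho^{(i)}$, where
$$\rho^{(i)}=4^{-i}\Big(2^{\gamma l_i}\delta_{2^{-l_i}}+\sum_{\gamma l_{i-1}/\beta\le j\le l_i}2^{\beta j}\delta_{2^{-j}}\Big).$$
Lacunary Lévy measures of this general kind go back to Orey (1968). Since $\beta<\gamma\le1$, the integral $\int v\,\rho(dv)$ is finite.

We check the indices. The tail $\rho([2^{-j},\infty))$ is always at most $C2^{\gamma j}$, and it is at least $4^{-i}2^{\gamma j}$ at $j=l_i$. For large $i$ and $l_{i-1}\le j\le l_i$, it is at least $4^{-i}2^{\beta j}$: use the atom at $2^{-l_{i-1}}$ if $j<\gamma l_{i-1}/\beta$, and the atom at $2^{-j}$ otherwise. At $j=\lceil\gamma l_{i-1}/\beta\rceil-1$, it is at most $C2^{\gamma l_{i-1}}\le C'2^{\beta j}$. Since $i=O(\log j)$, the indices are $\beta$ and $\gamma$.

Let $X=\sum_iX_i$, where the $X_i$ are independent compound Poisson variables with Lévy measures $\rho^{(i)}$. Put $r_i=2^{-(1-\gamma/2)\Lambda^i}$. By the choice of $\Lambda$,
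$$\operatorname{Var}X_i\le C4^{-i}\big(2^{-(2-\gamma)l_i}+2^{-(2-\beta)\gamma l_{i-1}/\beta}\big)\le C4^{-i}r_i^2.$$
By Chebyshev's inequality and the Borel–Cantelli lemma, a.s.
$$|X_i-EX_i|\le i2^{-i}r_i \tag{15}$$
for all large $i$. Since $X_i\in2^{-l_i}\mathbb Z$, condition (15) leaves at most $2^{\gamma\Lambda^i/2}$ possible values of $X_i$ when $i$ is large.

Fix a large $i_0$ and the values of $X_1,\dots,X_{i_0-1}$; there are countably many such choices. Let $K$ be the closure of the set of sums compatible with these values and with (15) for all $i\ge i_0$. For $i>i_0$, the number of possible values of $X_1+\dots+X_{i-1}$ is at most
$$2^{\gamma\Lambda^i/(2(\Lambda-1))}=r_i^{-D/2}.$$
The remaining sum lies in a fixed interval of length $o(r_i)$. Hence, for every large $i$, the set $K$ is covered by at most $r_i^{-D/2}$ intervals of length $o(r_i)$. It follows that
$$\mathcal H^{D/2}(K)=0,\qquad\mathcal H^D(K\times K')=0$$
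for any two sets $K,K'$ of this kind. Moreover, $X$ lies a.s. in their countable union.

The same argument applies to $\bar Z$, whose Lévy measure is $2\rho$. As $D/2\le1$, this proves (i).

Next, $F(0)=X/(X+X')$, where $X$ and $X'$ are independent and have Lévy measure $\rho$. The map $(y,y')\mapsto y/(y+y')$ is locally Lipschitz on $(0,\infty)^2$. So $F(0)$ lies a.s. in a $\sigma$-compact set $B$ with $\mathcal H^D(B)=0$. When $D\le1$, this set is Lebesgue-null, and by Theorem 1(i) its dimension is exactly $D$. By (1), it carries every posterior law. The absence of atoms follows as in the proof of Theorem 1(i), which for this purpose uses only that $\rho$ is infinite.

If $\beta=0$, take instead
$$\rho^{(i)}=\max\{1,4^{-i}2^{\gamma\,i!}\}\,\delta_{2^{-i!}}.$$
Then $\rho$ is infinite, $\int v\,\rho(dv)<\infty$, and the indices are $0$ and $\gamma$. Now $\operatorname{Var}X_i\le2^{-i!}$, so a.s. $|X_i-EX_i|\le2^{-i!/3}$ for all large $i$. Thus, for all large $i$, $X$ lies within $C2^{-i!/3}$ of a fixed translate of $2^{-(i-1)!}\mathbb Z$. The corresponding bounded sets $K$ are covered by $O(2^{(i-1)!})$ intervals of length $O(2^{-i!/3})$. They and their pairwise products have dimension zero, and the proof ends as before. $\square$
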